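\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ot}{\otimes}
\newcommand{\mr}{\mathrm}
\newcommand{\op}{\operatorname}
\newcommand{\ol}{\overline}
\renewcommand{\d}{\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tay}{\mathcal{T}}
\newcommand{\ed}{\operatorname{ed}}
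\newcommand{\trdeg}{\operatorname{trdeg}}

\numberwithin{equation}{section}

\title[Essential dimension of twisted forms]
{Essential dimension of twisted forms of differential Lie algebras associated with\\ complex simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We ask how many arbitrary functions are needed to write down the twisted forms of a simple differential Lie algebra over an arbitrary differential field. When extensions of odd degree are allowed, we find the exact number for every type except $\mr{G}_2$. It is $n^2/2$ for $\mathfrak{sl}_n$ with $n$ a power of $2$, and $128$ for $\mr{E}_8$. Without any extension, we find the exact number for differential torsors under $\mr{Sp}_{2n}$, $\mr{Spin}_n$ ($4\nmid n$) and the simply connected group of type $\mr{E}_6$. The lower bounds come from a differential analogue of the incompressibility theorem for tori, which we prove by reduction modulo $p$.
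\end{abstract}

\maketitle

\section{Introduction---question and answer}\label{sec:intro}

Throughout, $p$ is a prime number, and a \emph{$\d$-field} is a field containing $\C$ together with a derivation $\d$ that vanishes on $\C$. We write $\dim_\d K$ for the differential transcendence degree of a $\d$-field $K$ over $\C$; it counts the arbitrary functions on which $K$ depends. Angle brackets, as in $\C\langle y\rangle$, indicate generation as a $\d$-field.

Let $\g_0$ be a complex simple Lie algebra. For a $\d$-field $K$, the Lie algebra $\g_0(K)=\g_0\ot_\C K$ carries the operator $1\ot\d$, which obeys the Leibniz rule for both the scalar multiplication and the bracket. In other words, it is a \emph{$\d$-$K$-Lie algebra}. Its \emph{twisted forms} are the $\d$-$K$-Lie algebras that become isomorphic to it over some $\d$-field extension of $K$.

Masuoka and Shimada \cite{MS} determined the twisted forms over $\C(t)$, answering a question of Pianzola. Over an arbitrary $\d$-field one cannot hope for a short list, but one can ask how many functions any description must contain. This is measured by the following notion, which Tsui \cite{T} modelled on the essential dimension of Buhler and Reichstein \cite{BR}.

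\begin{definition}\label{def:ed}
For a twisted form $\f$ over $K$, let $\ed^\d(\f)$ be the least value of $\dim_\d K_0$, where $K_0$ runs over the $\d$-subfields of $K$ to which $\f$ descends. Let $\ed^\d_p(\f)$ be the least value of $\ed^\d(\f\ot_KK')$, where $K'/K$ runs over the finite extensions of degree prime to $p$. The suprema of these numbers over all $K$ and all twisted forms $\f$ of $\g_0(K)$ are denoted by $\ed^\d(\g_0)$ and $\ed^\d_p(\g_0)$.
\end{definition}

\begin{problem}
Determine $\ed^\d(\g_0)$ and $\ed^\d_p(\g_0)$.
\end{problem}

Twisted forms are the same as $\d$-torsors for $\op{Aut}(\g_0)$. Definition \ref{def:ed} applies equally to the $\d$-torsors for any complex linear algebraic group $\G$, and gives numbers $\ed^\d_p(\G)\le\ed^\d(\G)$. In this form the problem asks how far a linear differential equation with structure group $\G$ can be simplified by gauge transformations.

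The known normal forms suggest that the answer should be near the rank. The cyclic vector theorem reduces a system of size $n$ to $n$ coefficients, and Tsui \cite{T} proved that this is optimal. He also gave lower bounds for some further groups, including $\mr{SL}_n$, $\mr{O}_n$ and $\mr{SO}_n$, and applied them to generic Picard--Vessiot extensions. For a simple adjoint group, every connection over $\C((t))$ and every irreducible connection over $\C(t)$ has an oper form, which has rank many coefficients; see Frenkel--Zhu \cite{FZ} and Arinkin \cite{A}. Seiss and Robertz \cite{S,RS} studied how general such forms are over other $\d$-fields. We know of no earlier lower bound that grows faster than the rank.

The answer turns out to be much larger, and it can exceed half the dimension of $\g_0$. For $n\ge2$, let $a(n)$ be the largest power of $2$ that divides $n$ and is smaller than $n$. Put
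\begin{equation}\label{eq:s}
s(\g_0)=
\begin{cases}
2a(n)\,(n-a(n)) & \text{type}\ \mr{A}_{n-1}\ (n\ge 2);\\
2n & \text{type}\ \mr{B}_n\ (n\ge 2);\\
4a(n)\,(n-a(n)) & \text{type}\ \mr{C}_n\ (n\ge3)\ \text{or}\ \mr{D}_n\ (n\ge4);\\
16,\ 32,\ 64,\ 128 & \text{type}\ \mr{F}_4,\ \mr{E}_6,\ \mr{E}_7,\ \mr{E}_8,\ \text{respectively}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Let $\g_0$ be a complex simple Lie algebra.
\begin{itemize}
\item[\textup{(1)}] If $\g_0$ is not of type $\mr{G}_2$, then
\[
s(\g_0)=\ed^\d_2(\g_0)\le\ed^\d(\g_0)\le\dim\g_0-\op{rank}\g_0.
\]
\item[\textup{(2)}] If $\g_0$ is of type $\mr{G}_2$, then $4\le\ed^\d_2(\g_0)\le\ed^\d(\g_0)\le6$.
\end{itemize}
\end{theorem}

The lower bounds are instances of a result for all groups and all primes. If a finite $p$-group $W$ acts on a finitely generated abelian group $\Lambda$, let
\[
r_p(W,\Lambda)=\min\{\,\#\Delta\mid \Delta\subset\Lambda\ \text{is $W$-stable and generates}\ \Lambda/p\Lambda\,\}.
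\]

\begin{theorem}\label{thm2}
Let $\G$ be a complex linear algebraic group. Let $\HH\subset\G$ be a closed subgroup which is an extension of a finite $p$-group $W$ by a torus $\T$. Assume that $W$ acts faithfully on the character lattice $\Lambda$ of $\T$. Then
\[
\ed^\d_p(\G)\ge r_p(W,\Lambda).
\]
\end{theorem}

\begin{corollary}\label{cor}
The following hold.
\begin{itemize}
\item[\textup{(1)}] If $n>1$ is a power of $p$, then $n^2/p\le\ed^\d(\mr{PGL}_n)\le n^2-n$.
\item[\textup{(2)}] $\ed^\d(\mr{Sp}_{2n})=2n$.
\item[\textup{(3)}] If $n\ge3$ and $4\nmid n$, then $\ed^\d(\mr{Spin}_n)=2^{\lfloor (n-1)/2\rfloor}$.
\item[\textup{(4)}] For the simply connected group $\G$ of type $\mr{E}_6$, $\ed^\d(\G)=27$.
\end{itemize}
\end{corollary}

Three comments are in order. First, the lower bounds concern all conceivable descriptions, not one particular normal form. Second, the problem is not settled in full: we do not determine $\ed^\d(\g_0)$ in general, nor $\ed^\d_p(\g_0)$ for odd $p$, nor the value for $\mr{G}_2$. Third, the number $r_p$ is familiar from ordinary essential dimension. It governs that of tori, by a theorem of L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR} which rests on the work of Karpenko and Merkurjev \cite{KM}. For Weyl groups it was computed in \cite{MR,Mac}. Those results give no direct bound on $\ed^\d$, because a $\d$-field with $\dim_\d=1$ already has infinite transcendence degree.

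We bridge this gap by reducing modulo $p$. For each power $q$ of $p$, the operators $\binom{\d}{j}$, $j<q$, then define a grading by $\Z/q$, so that every function splits into $q$ components. The components of a family of differential dimension $d$ have transcendence degree at most $dq+O(1)$. On the other hand, gauge transformations permute them, and so give rise to a group of multiplicative type to which \cite{LMMR} applies. It yields the lower bound $q\,r_p(W,\Lambda)$, and we let $q$ tend to infinity.

Section \ref{sec2} contains two general facts on $\ed^\d$, one of which supplies all our upper bounds. Section \ref{sec3} carries out the reduction and proves Theorem \ref{thm2}. Theorem \ref{thm1} and Corollary \ref{cor} are deduced in Section \ref{sec4}.

\section{Essential dimension in differential context}\label{sec2}

\subsection{$\d$-Torsors and change of group}
Let $\G$ be a complex linear algebraic group. A \emph{$\d$-$K$-torsor} for $\G$ is a right $\G_K$-torsor $\X$ together with a derivation of $K[\X]$ that extends $\d$ and commutes with $\G(\C)$. We recall three facts from \cite[Sections 2 and 3]{MS}.
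\begin{itemize}
\item Every $\d$-torsor is split by some $\d$-field.
\item The $\d$-torsors for $\op{Aut}(\g_0)$ correspond to the twisted forms of $\g_0(K)$, compatibly with base extension.
\item In the same way, those for $\mr{GL}_m$ correspond to the $\d$-$K$-modules of dimension $m$.
\end{itemize}
Reductive groups need not be connected in what follows.

\begin{lemma}\label{lem:induce}
Let $\HH\subset\G$ be a reductive closed subgroup, let $\Y$ be a $\d$-$K$-torsor for $\HH$, and let $\X=\Y\times^{\HH}\G$. Then $\ed^\d(\X)=\ed^\d(\Y)$ and $\ed^\d_p(\X)=\ed^\d_p(\Y)$.
\end{lemma}

\begin{proof}
It suffices to prove the first equality, in which $\le$ is clear. Suppose that $\X$ descends to $\X_0$ over $K_0$. Since $\HH$ is reductive, $A=K_0[\X_0]^{\HH}$ is a finitely generated $K_0$-algebra, and $\X_0\to\op{Spec}A$ is an $\HH$-torsor. The inclusion $\Y\subset\X$ gives a $\d$-homomorphism $A\to K[\Y]^{\HH}=K$.

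The quotient field $K_1$ of its image is a $\d$-subfield of $K$, and is finitely generated as a field over $K_0$. Hence $\dim_\d K_1=\dim_\d K_0$. The $\d$-torsor $\Y$ descends to $\op{Spec}(K_0[\X_0]\ot_AK_1)$.
\end{proof}

\subsection{Cyclic vectors in subvarieties}
For a $\G$-variety $Z$ and a $\d$-$K$-torsor $\X$, let $Z_\X$ denote the twisted $K$-variety $(\X\times Z)/\G$. If $V$ is a representation of $\G$, then $V_\X$ is a $\d$-$K$-module.

\begin{prop}\label{prop:upper}
Let $\G$ be reductive, and let $Z$ be an irreducible $\G$-stable subvariety of a representation, such that $\G$ acts faithfully on $Z$. If $\X$ is a $\d$-$K$-torsor for which $Z_\X$ is unirational over $K$, then $\ed^\d(\X)\le\dim Z$.
\end{prop}

\begin{proof}
We may assume $\d\ne0$ on $K$, since otherwise $\dim_\d K=0$. Let $V$ be the linear span of $Z$, and $m=\dim V$. Choose a $\d$-field $\mathcal U$ splitting $\X$, so that $V_\X\ot_K\mathcal U=\mathcal U^m$ with the entry-wise derivation. Choose a dominant rational map $\psi:\mathbb A^r_K\dashrightarrow Z_\X$.

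If $\xi=(\xi_1,\dots,\xi_r)$ are $\d$-indeterminates over $\mathcal U$, then $\psi(\xi)$ is a generic point of $Z$ over $\mathcal U$. Its $m$ coordinates are linearly independent over $\mathcal U$, which contains the constants of $\mathcal U\langle\xi\rangle$. So their Wronskian is non-zero, that is, $\psi(\xi)$ is a cyclic vector. A non-zero $\d$-polynomial does not vanish identically on $K^r$ \cite[Chapter II, Section 6]{K}. We can therefore specialize $\xi$ to obtain a cyclic vector $v\in Z_\X(K)$ of $V_\X$.

Write $\d^mv=\sum_{j<m}a_j\d^jv$ with $a_j\in K$. Then $V_\X$ descends to $K_0=\C\langle a_0,\dots,a_{m-1}\rangle$. Over $\mathcal U$, the vector $v$ is a point $\eta\in Z(\mathcal U)$, and $K_0\subset\C\langle\eta\rangle$ by Cramer's rule. Thus
\[
\dim_\d K_0\le\trdeg_\C\C(\eta)\le\dim Z.
\]
Now apply Lemma \ref{lem:induce} to $\G\subset\mr{GL}(V)$.
\end{proof}

\section{Tori, their $\d$-torsors and reduction modulo $p$}\label{sec3}

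\subsection{Groups of multiplicative type}
There is no derivation in this subsection. Let $l/k$ be a Galois extension whose group $\Gamma$ is a finite $p$-group. Let $M$ be a finitely generated $\Z\Gamma$-module, and let $\D$ be the $k$-group of multiplicative type with character module $M$. The characteristic of $k$ may be $p$, and $\D$ need not be smooth. We write $\ed_p(\D)$ for the ordinary essential $p$-dimension.

\begin{theorem}[{\cite[Theorem 1.1]{LMMR}}]\label{thm:LMMR}
The number $\ed_p(\D)+\dim\D$ is the least dimension of a $k$-representation of $\D$ whose kernel is finite of order prime to $p$.
\end{theorem}

The weights of such a representation form a $\Gamma$-stable set that generates $M/pM$. Hence
\begin{equation}\label{eq:LMMR}
\ed_p(\D)+\dim\D\ge r_p(\Gamma,M).
\end{equation}

We will use this in the following form. Let $J$ be a finite $\Gamma$-set, and let $j\mapsto m_j$ be an equivariant map $J\to M$ whose image generates $M$. On the rational function field $l(z)=l(z_j\mid j\in J)$, let $\Gamma$ act semilinearly by permuting the variables, and let $\D_l$ act so that $z_j$ has weight $m_j$.

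\begin{lemma}\label{lem:classical}
Let $\theta$ be algebraic over $l(z)$, of degree prime to $p$. Assume that the coefficients of its minimal polynomial are invariant under $\Gamma$ and $\D_l$, and extend both actions to $l(z)(\theta)$ by fixing $\theta$. If $c_j\in l(z)(\theta)$, $j\in J$, are non-zero elements such that $c_j$ has weight $m_j$ and $\gamma c_j=c_{\gamma j}$ for $\gamma\in\Gamma$, then
\[
\trdeg_l\, l(c_j\mid j\in J)\ge r_p(\Gamma,M).
\]
\end{lemma}

\begin{proof}
Let $\PP$ be the $k$-torus with character module $\Z^J$. It contains $\D$, and is an open subset of a representation of $\D$. Hence the generic fiber of $\PP\to\PP/\D$ is a generic $\D$-torsor, and its essential $p$-dimension is $\ed_p(\D)$; see \cite[Section 3]{Me}.

Extend this torsor to $k(\PP/\D)(\theta)$, an extension of degree prime to $p$. The $c_j$ define a $\D$-equivariant map from the extended torsor to $\PP$. If $Z$ is the closure of the image, then the extended torsor descends to $k(Z/\D)$. Thus $\ed_p(\D)\le\dim Z-\dim\D$. Since $\dim Z$ is the transcendence degree in the statement, \eqref{eq:LMMR} gives the result.
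\end{proof}

\subsection{A $\d$-torsor for $\HH$}\label{subsec:torsor}
Let $\HH$, $\T$, $W$ and $\Lambda$ be as in Theorem \ref{thm2}. The class of $\HH$ in $H^2(W,\T(\C))$ is killed by $\#W$, so it comes from the $\#W$-torsion subgroup of $\T(\C)$. Hence there is a finite $p$-subgroup $H_0\subset\HH(\C)$ that maps onto $W$. Choose a lift $h_w\in H_0$ of each $w\in W$, with $h_1=1$.

Fix a basis $\chi_1,\dots,\chi_\ell$ of $\Lambda$. Put $I=W\times\{1,\dots,\ell\}$, with $W$ acting on the first factor, and put $\chi_\omega=w\chi_i$ for $\omega=(w,i)$. Consider the field
\[
F=\C\langle\, b_i,\ y_\omega\mid 1\le i\le\ell,\ \omega\in I\,\rangle
\]
in $\d$-indeterminates. Let $b:\Lambda\to F$ be the additive map with $b(\chi_i)=b_i$. We let $\HH$ act on $F$ by $\d$-automorphisms as follows.
\begin{itemize}
\item On the $b_i$ it acts through $W$, by $w\,b(\chi)=b(w\chi)$.
\item For each $i$, the $y_{w,i}$ span the representation induced from the character $\chi_i$ of $\T$, with $y_{1,i}$ of weight $\chi_i$ and $y_{w,i}=h_wy_{1,i}$.
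\end{itemize}
Thus $y_\omega$ has weight $\chi_\omega$, and $H_0$ permutes the $y_\omega$ up to roots of unity of $p$-power order.

Put $\tau_i=y_{1,i}$. For $\chi\in\Lambda$ let $\tau^\chi$ be the Laurent monomial of weight $\chi$ in the $\tau_i$. Put $u_\omega=y_\omega/\tau^{\chi_\omega}$ for $\omega=(w,i)$ with $w\ne1$, and define
\[
E=\C\langle b_i,u_\omega\rangle,\qquad S=\bigoplus_{\chi\in\Lambda}S_\chi\subset F,\qquad S_\chi=E\tau^\chi.
\]
The $\tau_i$ are $\d$-indeterminates over $E$, and $F=E\langle\tau_1,\dots,\tau_\ell\rangle$. The field $E$ contains all Laurent monomials of weight $0$ in the $y_\omega$, so $E$ and $S$ are $\HH$-stable. The torus $\T$ acts trivially on $E$, and $W$ acts faithfully on it. It follows that
\[
\Y=\op{Spec}S\ \ \text{is an $\HH$-torsor over}\ \ K=E^W.
\]

The subring $S$ is not stable under the derivation of $F$, and we give it another one. For each $w\in W$, it is the Laurent polynomial ring over $E$ in $y_{w,1},\dots,y_{w,\ell}$. Let $\nabla_w$ be the derivation of $S$ that extends $\d|_E$ and kills these variables. Define
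\begin{equation}\label{eq:nabla}
\nabla s=\frac1{\#W}\Big(\frac{b(\chi)}{p}\,s+\sum_{w\in W}\nabla_ws\Big),\qquad s\in S_\chi.
\end{equation}
This is a derivation extending $\d|_E$. It commutes with $\HH$, because conjugation by $\HH$ permutes the $\nabla_w$. So it makes $\Y$ into a $\d$-$K$-torsor. By Lemma \ref{lem:induce}, Theorem \ref{thm2} is a consequence of the following.

\begin{prop}\label{prop:key}
$\ed^\d_p(\Y)\ge r_p(W,\Lambda)$.
\end{prop}

For the rest of the section, fix a finite extension $K'/K$ of degree prime to $p$. Denote by $E'\subset S'\subset F'$ the base extensions of $E\subset S\subset F$ to $K'$. Here $E'$ and $F'$ are fields, since $[E:K]$ is a power of $p$ and $F/E$ is purely transcendental. All $K$-automorphisms of $F$ are extended $K'$-linearly to $F'$.

\subsection{A valuation}
On any $\d$-field consider the operators
\[
\partial_j=\binom{\d}{j}=\frac{\d(\d-1)\cdots(\d-j+1)}{j!},\qquad j\ge0.
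\]
The polynomials $\binom{\d}{j}$ form a $\Z$-basis of the ring $\op{Int}\subset\mathbb Q[\d]$ of integer-valued polynomials. The Taylor map
\[
\tay(x)=\sum_{j\ge0}\partial_j(x)\,t^j=\exp\big(\log(1+t)\,\d\big)(x)
\]
is a ring homomorphism into formal power series.

Extend the $p$-adic valuation to $\C$. Let $\OO_\C$ be the valuation ring, $\mathfrak m_\C$ its maximal ideal and $\kappa$ its residue field, which is algebraically closed of characteristic $p$. The elements $\partial_jb_i$, $\partial_jy_\omega$ are algebraically independent and generate $F$. Let $\OO\subset F$ be the ring of the Gauss valuation with respect to them. It is the localization of
\[
R=\OO_\C[\,\partial_jb_i,\ \partial_jy_\omega\,]
\]
at $\mathfrak m_\C R$. Bars will denote residues and residue fields.

\begin{lemma}\label{lem:valuation}
There is a valuation ring $\OO'$ of $F'$ extending $\OO$, with the following properties.
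\begin{itemize}
\item[\textup{(1)}] Every non-zero element of $F'$ is a complex multiple of a unit of $\OO'$.
\item[\textup{(2)}] $\ol{F'}=\ol F(\theta_0)$ for some $\theta_0\in\ol{K'}$ whose minimal polynomial over $\ol F$ has degree prime to $p$ and coefficients in $\ol K$.
\item[\textup{(3)}] Every $K$-automorphism of $F$ that preserves $\OO$ preserves $\OO'$.
\item[\textup{(4)}] $\OO'$ and its maximal ideal are stable under all $\partial_j$. Moreover, $\d x/x\in\OO'$ for every non-zero $x\in F'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\partial_j\partial_{j'}\in\op{Int}$, we have $\tay(R)\subset R[[t]]$. A power series over $\OO$ with invertible constant term is invertible, so $\tay(\OO)\subset\OO[[t]]$.

For each $n$, multiplicativity of $\tay$ shows that the residues of $\partial_ju_\omega$, $\partial_j\tau_i$ with $j<n$ generate the same field as those of $\partial_jy_\omega$ with $j<n$. The two families have the same size. Hence our valuation is also the Gauss valuation with respect to $\partial_jb_i$, $\partial_ju_\omega$, $\partial_j\tau_i$, and $\ol F/\ol E$ is purely transcendental. The degree $[\ol E:\ol K]$ is a power of $p$, because $E/K$ is Galois with group $W$. Therefore $\ol F$ is linearly disjoint over $\ol K$ from every extension of degree prime to $p$.

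Let the superscript $h$ indicate henselization. The degree $[K':K]$ is the sum of the local degrees $[K'^h:K^h]$ over the extensions of the valuation from $K$ to $K'$. Choose an extension whose local degree $f$ is prime to $p$. Its ramification index is $1$, because the value group of $K$ is that of $\C$, which is divisible. Its defect is a power of $p$ by Ostrowski's lemma, so it is $1$ as well. Thus $K'^h/K^h$ is unramified, with separable residue extension of degree $f$.

By the linear disjointness above, $F^h\ot_{K^h}K'^h$ is a field, unramified of degree $f$ over $F^h$. So there is exactly one valuation ring $\OO'$ of $F'$ that extends both $\OO$ and the chosen valuation ring of $K'$. It has the same value group as $\OO$, and its residue field is $\ol F\ot_{\ol K}\ol{K'}$. This proves (1)--(3).

The ring $\OO'$ is the intersection of $F'$ with a strict henselization $\OO^{sh}$ of $\OO$. As $\OO^{sh}$ is ind-\'etale over $\OO$, the map $\tay$ extends to a homomorphism $\OO^{sh}\to\OO^{sh}[[t]]$ that is the identity modulo $t$. Such extensions are unique for separable field extensions, so this is the Taylor map of the quotient field of $\OO^{sh}$. Hence $\partial_j\OO'\subset\OO^{sh}\cap F'=\OO'$. By (1) the maximal ideal is $\mathfrak m_\C\OO'$, which is therefore stable too. The last assertion follows from (1) and $\d=\partial_1$.
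\end{proof}

\subsection{Gradings and gauge transformations}
By Lemma \ref{lem:valuation}(4), the ring $\op{Int}/p\op{Int}$ acts on $\ol{F'}$. This ring embeds in the ring of functions $\Z\to\mathbb F_p$. Let $q$ be a power of $p$. The binomial coefficients $\binom{n}{j}$ with $j<q$, taken modulo $p$, form a basis of the functions of $n\in\Z/q$. Let $e_n\in\op{Int}/p\op{Int}$ be the characteristic function of the class $n\in\Z/q$. For $x\in\ol{F'}$ we have
\begin{equation}\label{eq:grading}
\tay(x)\equiv\sum_{n\in\Z/q}e_n(x)\,(1+t)^n\pmod{t^q}.
\end{equation}
The powers $(1+t)^n$, $n\in\Z/q$, form a basis of $\ol{F'}[t]/(t^q)$, and $\tay$ is multiplicative. Hence $\ol{F'}=\bigoplus_ne_n\ol{F'}$ is a grading of the ring $\ol{F'}$ by $\Z/q$. All $q$-th powers have degree $0$.

For $x\in\OO'$ we write $x[n]=e_n(\ol x)$. We have just seen that
\begin{equation}\label{eq:span}
\text{the $x[n]$, $n\in\Z/q$, span the same $\mathbb F_p$-space as the $\ol{\partial_jx}$, $j<q$.}
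\end{equation}
In particular, the elements $b_i[n]$, $y_\omega[n]$ are algebraically independent over $\kappa$. They generate a graded subfield $F_q$ of $\ol F$, and $\ol F$ is the increasing union of the $F_q$.

Let $\Lambda^\vee=\op{Hom}(\Lambda,\Z)$. For $\lambda\in\Lambda^\vee$, define an $E$-automorphism $\gamma_\lambda$ of the field $F$ by the coefficient-wise rule
\[
\gamma_\lambda\,\tay(\tau_i)=(1+t)^{\lambda(\chi_i)}\,\tay(\tau_i),\qquad 1\le i\le\ell.
\]
This is a unitriangular substitution of the $\partial_j\tau_i$, which are algebraically independent over $E$. It does not commute with $\d$; it is the effect on Taylor series of the gauge transformation $\lambda(1+t)$. Since $\tay$ is multiplicative and $\tay(E')\subset E'[[t]]$, we have
\[
\gamma_\lambda\,\tay(s)=(1+t)^{\lambda(\chi)}\,\tay(s),\qquad s\in S'_\chi.
\]
Taking $s=b_i$ and $s=y_\omega$, we see that $\gamma_\lambda$ preserves $R$, and hence $\OO$ and $\OO'$. Comparison with \eqref{eq:grading} gives
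\begin{equation}\label{eq:shift}
\gamma_\lambda(s[n])=s[n-\lambda(\chi)],\qquad s\in S'_\chi\cap\OO'.
\end{equation}

The groups $H_0$ and $\T(\OO_\C)=\op{Hom}(\Lambda,\OO_\C^\times)$ also preserve $R$, and hence $\OO'$. They commute with $\d$, so they act on $\ol{F'}$ preserving the grading.

Finally, put
\[
\Gamma_q=(\Lambda^\vee/q\Lambda^\vee)\rtimes W,\qquad M_q=\Lambda\oplus\Z/q.
\]
The finite $p$-group $\Gamma_q$ acts on $M_q$ by
\[
\lambda\cdot(\chi,n)=(\chi,\,n-\lambda(\chi)),\qquad w\cdot(\chi,n)=(w\chi,\,n).
\]

\begin{lemma}\label{lem:rank}
$r_p(\Gamma_q,M_q)\ge q\,r_p(W,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\tilde\Delta\subset M_q$ be a $\Gamma_q$-stable set generating $M_q/pM_q$. Let $\Delta$ consist of those first components of its elements that do not lie in $p\Lambda$. Then $\Delta$ is $W$-stable and generates $\Lambda/p\Lambda$. For $\chi\in\Delta$, the value $\lambda(\chi)$ runs over all of $\Z/q$ as $\lambda$ varies. Hence $\tilde\Delta\supset\Delta\times\Z/q$.
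\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Suppose that $\Y_{K'}$ descends to a $\d$-subfield $K_1\subset K'$ with $\dim_\d K_1=d$. Thus $S'=S_1\ot_{K_1}K'$ for a $K_1$-subalgebra $S_1$ that is stable under $\HH$ and $\nabla$. We have to prove $d\ge r_p(W,\Lambda)$.

\medskip
\noindent\emph{Step 1: the functions given by descent.}
The ring $L=S_1\cap E'$ is a finite field extension of $K_1$, and each $S_1\cap S'_\chi$ is one-dimensional over $L$. Choose a generator $c_i$ of $S_1\cap S'_{\chi_i}$. By Lemma \ref{lem:valuation}(1) we may take it to be a unit of $\OO'$. Put
\[
c_\omega=h_wc_i\quad\text{for}\ \omega=(w,i),\qquad\quad a_i=p\,\#W\cdot\frac{\nabla c_i}{c_i}\in L.
\]
Then $c_\omega$ is a unit of $\OO'$ of weight $\chi_\omega$, and $H_0$ permutes the $c_\omega$ up to roots of unity of $p$-power order.

Each quotient $\nabla_wc_i/c_i$ has the form $\d x/x$ with $x\in E'$, so it lies in $\OO'$. By \eqref{eq:nabla},
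\begin{equation}\label{eq:ab}
a_i\in b_i+p\,\OO'.
\end{equation}

\medskip
\noindent\emph{Step 2: counting their components.}
All $a_i$ and $c_\omega$ lie in the $\d$-subfield $L\langle c_1,\dots,c_\ell\rangle$ of $F'$, which has $\dim_\d\le d+\ell$. By Kolchin's theorem on the dimension polynomial \cite[Chapter II, Section 12]{K}, there is a constant $N$, independent of $q$, such that
\[
\trdeg_\C\,\C(\partial_ja_i,\ \partial_jc_\omega\mid j<q)\le(d+\ell)q+N.
\]
These generators lie in $\OO'$. Elements whose residues are algebraically independent over $\kappa$ are algebraically independent over $\C$, so the same bound holds for the residues.

By \eqref{eq:span} and \eqref{eq:ab}, the residues generate the field $\kappa(b_i[n],c_\omega[n])$. The $\ell q$ elements $b_i[n]$ are algebraically independent. Therefore
\begin{equation}\label{eq:count}
\trdeg\big(\kappa(b_i[n],c_\omega[n])\,/\,\kappa(b_i[n])\big)\le dq+N.
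\end{equation}

\medskip
\noindent\emph{Step 3: symmetries of the components.}
Let $\theta_0$ be as in Lemma \ref{lem:valuation}(2). Take $q$ so large that $F_q$ contains the coefficients of its minimal polynomial, and $F_q(\theta_0)$ contains all $\ol{c_\omega}$. Put $\theta=\theta_0^q$. By separability, $F_q(\theta)=F_q(\theta_0)$.

The element $\theta$ and the coefficients of its minimal polynomial are $q$-th powers of elements of $\ol{K'}$. So they have degree $0$, and are fixed by $H_0$, $\T(\OO_\C)$ and the $\gamma_\lambda$. In particular $F_q(\theta)$ is a graded subfield of $\ol{F'}$, and it contains all $c_\omega[n]$.

The action of $\T(\OO_\C)$ on $F_q(\theta)$ factors through $\T(\kappa)$. Together with the grading, it gives an action of the diagonalizable $\kappa$-group $\T_\kappa\times\mu_q$, whose character group is $M_q$. Under this action $\theta$ is invariant, $b_i[n]$ has weight $(0,n)$, and both $y_\omega[n]$ and $c_\omega[n]$ have weight $(\chi_\omega,n)$.

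Roots of unity of $p$-power order have residue $1$, so $H_0$ acts on $F_q(\theta)$ through $W$. Together with the $\gamma_\lambda$ this gives an action of $\Gamma_q$, as one checks on the generators by \eqref{eq:shift}. For $s=y$ and $s=c$ alike, we have
\[
w(s_\omega[n])=s_{w\omega}[n],\qquad\gamma_\lambda(s_\omega[n])=s_\omega[n-\lambda(\chi_\omega)].
\]
For each $n$, the group $\Gamma_q$ acts linearly on $b_1[n],\dots,b_\ell[n]$.

Since $\chi_\omega$ is primitive, the $\gamma_\lambda$ permute the $q$ elements $c_\omega[n]$, $n\in\Z/q$, transitively. Their sum is $\ol{c_\omega}\ne0$. Hence every $c_\omega[n]$ is non-zero.

\medskip
\noindent\emph{Step 4: conclusion.}
We move the $b_i[n]$ into the ground field. Adjoin a variable $\sigma$ of weight $(0,1)$, fixed by $\Gamma_q$. Adjoin also variables $x_\gamma$, $\gamma\in\Gamma_q$, of weight $0$, permuted regularly by $\Gamma_q$. Put
\[
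l=\kappa\big(\,b_i[n]\,\sigma^{-n},\ x_\gamma\mid 1\le i\le\ell,\ 0\le n<q,\ \gamma\in\Gamma_q\,\big).
\]
The elements of $l$ have weight $0$, the group $\Gamma_q$ acts faithfully on $l$, and $F_q(\sigma,x_\gamma)$ is the rational function field over $l$ in $\sigma$ and the $y_\omega[n]$. The weights of these variables generate $M_q$.

Apply Lemma \ref{lem:classical} to $\Gamma_q$ and $M_q$, with $z=(\sigma,y_\omega[n])$ and $c=(\sigma,c_\omega[n])$. Its hypotheses hold by Step 3. With Lemma \ref{lem:rank} and \eqref{eq:count}, it gives
\[
q\,r_p(W,\Lambda)\le r_p(\Gamma_q,M_q)\le\trdeg_l\,l(\sigma,c_\omega[n])\le dq+N+1.
\]
This holds for all large powers $q$ of $p$. Hence $d\ge r_p(W,\Lambda)$, which proves Proposition \ref{prop:key} and Theorem \ref{thm2}. \qed

\begin{rem}
The passage from $(W,\Lambda)$ to $(\Gamma_q,M_q)$ is in effect a Weil restriction along $\mu_q$. It was suggested by the incompressibility of Weil transfers of Severi--Brauer varieties along Galois $p$-extensions, due to Karpenko and Reichstein \cite{KR}. Reduction modulo $p$ was used to bound essential $p$-dimension, in a different way, by Farb, Kisin and Wolfson \cite{FKW}.
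\end{rem}

\section{Proof of Theorem \ref{thm1} and computations}\label{sec4}

Let $\Phi$ be the root system of $\g_0$, and $Q$ the root lattice. Put $\G=\op{Aut}(\g_0)$. A maximal torus $\T\subset\G$ has character lattice $Q$, and its normalizer modulo $\T$ is $\op{Aut}(\Phi)$. By Theorem \ref{thm2},
\[
\ed^\d_2(\g_0)\ge r_2(W,Q)\quad\text{for every $2$-subgroup}\ W\subset\op{Aut}(\Phi).
\]
In Parts 1 and 2 we choose $W$, and bound the size of a $W$-stable set $\Delta\subset Q$ that generates $Q/2Q$. These estimates are essentially those of \cite{MR,Mac}; we include them since they are short.

\subsection{Part 1: Lower bounds for the classical types and $\mr{G}_2$}\label{subsec:classical}
For types $\mr{B}_n$ and $\mr{G}_2$ take $W=\{\pm1\}$. The set $\Delta$ contains $\op{rank}Q$ linearly independent elements together with their negatives. So $\#\Delta\ge2n$ and $\#\Delta\ge4$, respectively.

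For type $\mr{A}_{n-1}$, the lattice $Q$ consists of the vectors in $\Z^n$ with sum zero. For types $\mr{C}_n$ and $\mr{D}_n$, it consists of those with even sum. Put $a=a(n)$, and divide the coordinates into $m=n/a$ blocks of size $a$. Taking block sums modulo $2$ maps $Q$ onto the hyperplane of vectors with sum zero in $\mathbb F_2^m$. This map will be $W$-invariant. Hence $\Delta$ contains at least $m-1$ orbits on which it is non-zero, and an element of such an orbit has odd sum in at least two blocks.

For type $\mr{A}_{n-1}$ take $W=(\Z/a)^m\times\{\pm1\}$, where each $\Z/a$ rotates one block. A block with odd sum is fixed by no non-trivial rotation. The rotations preserve the integer block sums, whereas $-1$ changes their signs. So each of the $m-1$ orbits has at least $2a^2$ elements, and $\#\Delta\ge2a(n-a)$.

For types $\mr{C}_n$ and $\mr{D}_n$, identify each block with the domain $\Z[x]/(x^a+1)$. Multiplication by $x$ is a signed permutation of order $2a$, and the group it generates acts freely on the non-zero elements. With $W=(\Z/2a)^m$, each of the $m-1$ orbits has at least $4a^2$ elements, and $\#\Delta\ge4a(n-a)$.

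\subsection{Part 2: Lower bounds for $\mr{F}_4$, $\mr{E}_6$, $\mr{E}_7$ and $\mr{E}_8$}
We use the standard homomorphisms $\vartheta:Q\to\{\pm1\}$ described in the following table. Here $\Phi_0$ is the subsystem of roots with $\vartheta=1$, and the index is that of the Weyl group of $\Phi_0$ in the Weyl group of $\Phi$.
\[
\begin{array}{c|cccc}
\Phi & \mr{F}_4 & \mr{E}_6 & \mr{E}_7 & \mr{E}_8\\ \hline
\Phi_0 & \mr{B}_4 & \mr{D}_5 & \mr{D}_6+\mr{A}_1 & \mr{D}_8\\
\#(\Phi\setminus\Phi_0) & 16 & 32 & 64 & 128\\
\text{index} & 3 & 27 & 63 & 135
\end{array}
\]
Project $Q$ to the span of the component $\mr{B}_4$, $\mr{D}_5$, $\mr{D}_6$ or $\mr{D}_8$, with its usual coordinates. The roots in $\Phi_0$ have integral coordinates, and the other roots have all coordinates equal to $\pm\frac12$. The set $\Delta$ contains some $\chi$ with $\vartheta(\chi)=-1$. All its coordinates lie in $\frac12+\Z$, so no non-trivial sign change fixes it.

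For $\mr{F}_4$ let $W$ be the group of all $16$ sign changes. For $\mr{E}_8$ let it be the group of the $128$ even sign changes. For $\mr{E}_7$ let it be generated by the $32$ even sign changes and the reflection of the factor $\mr{A}_1$; here $\chi$ has odd pairing with the coroot of that factor. For $\mr{E}_6$ let it be generated by the $16$ even sign changes and $-1$; here the coefficient in $\chi$ of the simple root outside $\mr{D}_5$ is odd, and the sign changes preserve it.

In each case $\chi$ has trivial stabilizer in $W$, so $\#\Delta\ge\#W=s(\g_0)$.

\subsection{Part 3: Upper bounds}
Let $\f$ be a twisted form over $K$, and $\X$ its $\d$-torsor. Let $\G_\f$ be the adjoint $K$-group of the Lie algebra $\f$. It is unirational and has a maximal torus $\T_\f$ defined over $K$ \cite[Theorem 18.2]{B}. So any homogeneous space of $\G_\f$ with a rational point is unirational.

Note also that every non-trivial normal subgroup of $\G$ contains $\G^\circ$. Hence an action of $\G$ is faithful as soon as it is non-trivial on $\G^\circ$.

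First let $Z\subset\op{End}(\g_0)$ be the variety of orthogonal projections onto Cartan subalgebras. It is a single $\G^\circ$-orbit, of dimension $\dim\g_0-\op{rank}\g_0$, and $\T_\f$ gives a $K$-point of $Z_\X$. Proposition \ref{prop:upper} yields the last inequality of (1).

For type $\mr{G}_2$, let $Z$ instead be the variety of reflections of the $7$-dimensional orthogonal representation. Then $Z_\X$ is an open subset of a $6$-dimensional projective space. So $\ed^\d(\f)\le6$, which completes the proof of (2).

It remains to prove $\ed^\d_2(\f)\le s(\g_0)$. We choose an involution $\vartheta\in\op{Hom}(Q,\{\pm1\})\subset\T$ such that
\begin{itemize}
\item[(i)] exactly $s(\g_0)$ roots have $\vartheta=-1$, and
\item[(ii)] the orbit of $\vartheta$ under the Weyl group has odd cardinality and is stable under $\op{Aut}(\Phi)$.
\end{itemize}
For the exceptional types take the $\vartheta$ of Part 2; the size of its orbit divides the index in the table. For type $\mr{B}_n$ take the parity of the sum of all coordinates, which the Weyl group fixes.

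For types $\mr{A}_{n-1}$, $\mr{C}_n$ and $\mr{D}_n$ take the parity of the sum of the first $a=a(n)$ coordinates. Property (i) is immediate. The orbit has $\binom na$ elements if $n\ne2a$, and $\frac12\binom{2a}{a}=\binom{2a-1}{a-1}$ elements if $n=2a$. These numbers are odd by Lucas' theorem.

Except in type $\mr{D}_4$, the group $\op{Aut}(\Phi)$ is generated by the Weyl group together with $-1$ or a sign change, and these fix $\vartheta$. In type $\mr{D}_4$, identify $\op{Hom}(Q,\{\pm1\})$ with $Q^\vee/2Q^\vee$, where $Q^\vee\supset Q$ is the dual lattice. The orbit then consists of the three non-zero elements of $Q/2Q^\vee$, and so is stable under $\op{Aut}(\Phi)$. This verifies (ii).

Let $Z\subset\op{End}(\g_0)$ be the $\G^\circ$-conjugacy class of $\vartheta$. It has dimension $s(\g_0)$ by (i), and is $\G$-stable by (ii). The absolute Galois group of $K$ acts on the $2$-torsion of $\T_\f$ through $\op{Aut}(\Phi)$. It therefore permutes the set in (ii), and has an orbit of odd size there. Hence $Z_\X$ has a point over an extension $K'/K$ of odd degree. Proposition \ref{prop:upper} gives $\ed^\d(\f\ot_KK')\le s(\g_0)$. This completes the proof of Theorem \ref{thm1}. \qed

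\subsection{Proof of Corollary \ref{cor}}
The upper bound in (1) follows from Theorem \ref{thm1} and Lemma \ref{lem:induce}. The groups in (2)--(4) have faithful representations of the stated dimensions, namely the standard one, a spin or half-spin one, and a minuscule one. Proposition \ref{prop:upper}, with $Z$ the whole representation, gives the upper bounds.

For the lower bounds we apply Theorem \ref{thm2} to a maximal torus and a $p$-subgroup $W$ of the Weyl group. Let $\Delta\subset\Lambda$ be a $W$-stable set generating $\Lambda/p\Lambda$.

\subsubsection{{\bf The group} $\mr{PGL}_n$}
Divide the coordinates into $p$ blocks of size $a=n/p$, and take $W=(\Z/a)^p\rtimes\Z/p$. As in Section \ref{subsec:classical}, some $\chi\in\Delta$ has sum prime to $p$ in at least two blocks. Its orbit under $(\Z/a)^p$ has at least $a^2$ elements, all with the same block sums. These sums add up to zero and are not all zero, so their $p$ cyclic shifts are distinct. Hence $\#\Delta\ge pa^2=n^2/p$.

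\subsubsection{{\bf The group} $\mr{Sp}_{2n}$}
Take $p=2$ and $W=\{\pm1\}$, and argue as for type $\mr{B}_n$.

\subsubsection{{\bf The group} $\mr{Spin}_n$}
Take $p=2$. The integral vectors have index $2$ in $\Lambda$, so some $\chi\in\Delta$ has all coordinates in $\frac12+\Z$. Let $W$ consist of the sign changes that lie in the Weyl group. It has order $2^{\lfloor(n-1)/2\rfloor}$, and $\chi$ has trivial stabilizer in it.

\subsubsection{{\bf The group} $\mr{E}_6$}
Take $p=3$. Let $W$ be generated by the rotations of order $3$ in the three factors of the subsystem $3\mr{A}_2$, and by the Weyl group element that rotates the extended Dynkin diagram. The latter permutes the three factors cyclically.

A weight has a class in $\Z/3$ with respect to each factor. With suitable signs, $\Lambda$ consists of the weights whose three classes have sum zero, and $Q$ of those whose three classes are equal. Since $[\Lambda:Q]=3$, some $\chi\in\Delta$ lies outside $Q$, and so has exactly one zero class. Two of its three components are then non-zero, so its orbit under the rotations has at least $9$ elements. The cyclic permutation moves the position of the zero class. Hence $\#\Delta\ge27$. \qed

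\end{document}
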